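# Turning Points of Vortex Soliton Families in Periodic Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Infinitely many families of on-site and off-site charge-one vortex solitons are proved to exist in the semi-infinite gap of a two-dimensional lattice with focusing Kerr nonlinearity. Each family has two branches, which merge and turn around before reaching the first Bloch band. The turning points obey a sharp law: the family of radius $R$ turns at a distance $(s_*D+o(1))/R$ from the band edge. Here $D$ is the dispersion coefficient of the edge, and $s_*$ is the radius of analyticity of the Townes soliton. The results hold for the sinusoidal lattice of every depth and need no numerical input.

## I. Introduction

Vortex solitons in periodic media were predicted [1] and observed [2] two decades ago. In weakly coupled discrete lattices they can be constructed site by site [3]. Their behavior near a Bloch band is more delicate. There, envelope equations describe low-amplitude solitons [4], and symmetric nondegenerate envelopes give true solutions [5]. However, Wang and Yang [6] computed charge-one vortex families that turn around before the band edge, which the envelope equation does not predict. They inferred that there are infinitely many such families, and left the explanation open. Dohnal and Pelinovsky [7] later showed numerically that the family with a ring envelope does reach the edge, while the folds of other families are genuine.

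In one dimension, similar folds have been explained as a balance between exponentially weak lattice pinning and the overlap of soliton tails [8]. That work builds on Refs. [9,10] and has been extended to line solitons [11]. These calculations are formal, and they use the explicit sech envelope and a numerically computed constant. On the rigorous side, an exponentially small upper bound on pinning is known for discrete lattices [12], and multi-bump solutions are known at a fixed propagation constant [13]. To our knowledge, the existence of infinitely many turning vortex families has not been proved, and their turning points have not been located even formally.

In this paper, we settle both questions for focusing Kerr nonlinearity. The balance of forces is the one proposed in Ref. [8]. The main difficulty is to show that the pinning force does not vanish and to find its exact exponential rate, although the envelope has no closed form. We do this by writing the pinning stiffness as a sum of squares in Fourier space.

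## II. Vortex Families Under Focusing Kerr Nonlinearity

### A. The Model and the Main Result

Solitons with propagation constant $\mu$ satisfy
$$\Delta u+[\mu+V(x)]u+|u|^2u=0,\qquad x\in\mathbb R^2. \tag{1}$$
We assume that $V$ is real, has the symmetries of the square, and has an absolutely convergent Fourier series with
$$V(x)=\sum_{n\in\mathbb Z^2}\hat V_ne^{2in\cdot x},\qquad \hat V_n\ge0\ \ (n\ne0),\qquad \hat V_{(1,0)}>0. \tag{2}$$
The lattice $V=-V_0(\sin^2x_1+\sin^2x_2)$ of Refs. [6,7] satisfies (2) for every $V_0>0$. The lattice sites are the points of $\pi\mathbb Z^2$.

Let $\mu_e$ be the bottom of the spectrum of $-\Delta-V$. Near it, the first band is $\mu_e+D|k|^2+O(|k|^4)$ with $D>0$. Let $p>0$ be the Bloch wave at this edge, normalized by $\langle p^2\rangle=1$, where $\langle\cdot\rangle$ is the cell average. With $\alpha=\langle p^4\rangle$, we write
$$\mu=\mu_e-D\epsilon^2,\qquad X=\epsilon x,\qquad u=\epsilon\sqrt{D/\alpha}\;p(x)A(X). \tag{3}$$

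The Townes soliton $Q$ is the positive, radial, decaying solution of $\Delta Q-Q+Q^3=0$. We denote by $s_*$ the radius of convergence of the Taylor series of $Q(r)$ at $r=0$.

Two types of vortices are considered. Each has a center $x_c$, a direction $e$ and a spacing $d$:

- on-site: $x_c=(0,0)$, $e=(1,0)$, $d=\pi$, and $R_N=Nd$;
- off-site: $x_c=(\frac\pi2,\frac\pi2)$, $e=(1,1)/\sqrt2$, $d=\sqrt2\pi$, and $R_N=(N-\frac12)d$.

In both cases $x_c+R_Ne$ is a lattice site. For vortices we measure coordinates from $x_c$, along $e$ and its counterclockwise normal. Put $v^\top(X_1,X_2)=v(X_2,X_1)$. Let $\mathcal E$ be the space of real $H^1$ functions that are odd in $X_1$ and even in $X_2$. A solution is called *symmetric* if $A=v+iv^\top$ with $v\in\mathcal E$.

Let $Z(X)=Xe^{-X\cdot X}$. A symmetric solution is *four-humped with radius $R$* if, with $L=\epsilon R\ge L_0$ and $P=(L,0)$,
$$\|v-Q(\cdot-P)+Q(\cdot+P)\|_{L^4}\le r_0,\qquad \int v\,Z_1(X-P)\,dX=0. \tag{4}$$
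The small constant $r_0$ and the large constant $L_0$ depend only on $V$. The second condition in (4) just fixes the center of a hump. The four humps have phases $0,\frac\pi2,\pi,\frac{3\pi}2$.

**Theorem.** *For either type of vortex there are $\mu_0<\mu_e$ and $N_0$ with the following property. For every $N\ge N_0$ there are $\mu_N\in(\mu_0,\mu_e)$ and two continuous branches $u_N^\pm:[\mu_0,\mu_N]\to H^1$ of four-humped solutions of (1) such that:*

*(a) The branches merge at $\mu_N$. Their union is an entire connected component of the set of symmetric solutions with $\mu_0\le\mu<\mu_e$. Different $N$ give different components.*

*(b) The turning points satisfy*
$$\lim_{N\to\infty}R_N\,(\mu_e-\mu_N)=s_*D. \tag{5}$$

*(c) Every solution on these branches vanishes only at $x_c$, and has winding number one on every circle around $x_c$.*

*(d) Fix $\delta>0$. As $N\to\infty$, the radii of $u_N^-$ and $u_N^+$ are $R_N+o(1)$ and $R_N+d/2+o(1)$, uniformly for $\mu_0\le\mu\le\mu_e-(1+\delta)s_*D/R_N$.*

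*(e) Fix $\delta>0$. If $\mu$ is close enough to $\mu_e$, there is no four-humped solution of radius $R\le(1-\delta)s_*D/(\mu_e-\mu)$.*

Thus along each family the humps move from lattice sites to positions midway between sites.

### B. The Envelope Problem

Put $p_\epsilon(X)=p(X/\epsilon)$ and $b=p_\epsilon^4/\alpha$. Then Eq. (1) is exactly equivalent to
$$\mathcal LA=b|A|^2A,\qquad \mathcal L=-D^{-1}\nabla\cdot(p_\epsilon^2\nabla)+p_\epsilon^2. \tag{6}$$
Below, $c$ and $C$ are positive constants independent of $\epsilon$ and $L$. We use four standard facts. The first two are unaffected by shifts of the lattice.

**(F1)** Homogenization [14]. As $\epsilon\to0$, both $p_\epsilon^2$ and $b$ tend weakly to 1. If $A_\epsilon\rightharpoonup A$ in $H^1_{\rm loc}$ and $\mathcal LA_\epsilon\to g$ in $H^{-1}_{\rm loc}$, then $(1-\Delta)A=g$. Under weak $H^1$ convergence, the lower limit of the energy of $\mathcal L$ on any disc is at least $\int(|\nabla A|^2+|A|^2)$ over that disc.

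**(F2)** The Harnack and local Hölder estimates for $\mathcal L$ are uniform in $\epsilon$ [15]. The Green function $G(X,Y)$ is symmetric, is bounded below when $|X-Y|$ is bounded, and satisfies $G\le C(1+\log^+|X-Y|^{-1})$.

**(F3)** The real least-action solutions of $\Delta A-A+A^3=0$ are the translates of $\pm Q$. The kernel of $1-\Delta-3Q^2$ is spanned by $\partial_1Q$ and $\partial_2Q$. The operator $1-\Delta-Q^2$ is nonnegative, with kernel spanned by $Q$ [16].

**(F4)** Every positive solution of $\Delta h=h$ on $\mathbb R^2$ has the form $\int_{|\omega|=1}e^{\omega\cdot X}d\nu(\omega)$ with a measure $\nu\ge0$ [17].

Our Fourier convention is $w=\int\hat w(K)e^{iK\cdot X}dK$, and $e_1=(1,0)$.

**Lemma 1.** *We have $\hat Q\ge0$ and $0<s_*<\infty$. If $s<s_*$, then $\hat Q\le C_se^{-s|K|}$. If $s>s_*$, there are arbitrarily large $T$ with $\int_{|K-Te_1|<1}\hat Q\,dK\ge e^{-sT}$.*

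*Proof.* We use the Fourier rearrangement of Ref. [18]. Replacing $\hat w$ by $|\hat w|$ preserves $\|w\|_{H^1}$ and does not decrease $\|w\|_{L^4}^2=2\pi\|\hat w*\hat w\|_{L^2}$. Applied to $Q$, it gives an even minimizer of $\|w\|_{H^1}/\|w\|_{L^4}$. By (F3) this is $Q$, so $\hat Q\ge0$.

The Taylor coefficients of $\tilde Q(s)=Q(is)$ are therefore the nonnegative moments $\int\hat QK_1^{2j}dK/(2j)!$. Since $\hat Q$ is radial, $s_*$ is the supremum of those $s$ for which $\int\hat Qe^{s|K|}dK<\infty$. This gives the last claim. The pointwise bound follows by interpolating between $L^1$ and $C^k$ on unit discs, because all derivatives of $\hat Q$ are bounded.

Finally, $s_*>0$ because $Q$ is analytic. By Pringsheim's theorem, $s_*$ is the blow-up point of
$$\tilde Q''+\tilde Q'/s=\tilde Q^3-\tilde Q,\qquad \tilde Q(0)=Q(0)>1,\qquad \tilde Q'(0)=0.$$
It is finite by the Keller–Osserman criterion [19]. ∎

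**Lemma 2.** *Let $\delta>0$. For small $\epsilon$ and $|X-Y|\ge1$,*
$$ce^{-(1+\delta)|X-Y|}\le G(X,Y)\le Ce^{-(1-\delta)|X-Y|}. \tag{7}$$
*In the vortex coordinates, let $P=(L,0)$ and $\Gamma=G(P,-P)$. As $\epsilon\to0$ and $L\to\infty$,*
$$G(P+X,-P+Y)/\Gamma\to e^{-X_1+Y_1} \tag{8}$$
*locally uniformly. This ratio is at most $Ce^{2|X|+2|Y|}(1+\log^+|2P+X-Y|^{-1})$.*

*Proof.* Take positive solutions of $\mathcal Lh=0$ with $h(0)=1$, on discs whose radii tend to infinity, and let $\epsilon\to0$. By (F1) and (F2), a subsequence converges locally uniformly to a function as in (F4). The limit is at most $e^{|X|}$, and its mean on the circle of radius $T$ is the Bessel function $I_0(T)$.

Choose $T$ with $I_0(T)>e^{(1-\delta)T}$. By this compactness there is $T'\ge T+1$ such that, for small $\epsilon$, every positive solution on the disc of radius $T'$ about $X$ obeys
$$\max_{|X'-X|\le1}h(X')\le e^{1+\delta}h(X),\qquad \max_{|X'-X|=T}h(X')\ge e^{(1-\delta)T}h(X).$$
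Iterating these inequalities for $G(\cdot,Y)$ and using (F2) gives (7). The first inequality also gives the stated bound on the ratio when $|X|+|Y|\le L$. For $|X|+|Y|\ge L$, that bound follows from (7) and (F2).

Now let $h(X,Y)$ be a subsequential limit of the ratio in (8). It has the form (F4) in each variable. If $\sigma$ is the reflection in a mirror line of the lattice, the maximum principle gives $G(X,Y)\ge G(\sigma X,Y)$ whenever $X$ and $Y$ are on the same side of the line. Mirror lines parallel to either axis occur at spacing $O(\epsilon)$.

Hence $h$ is nonincreasing in $X_1$, and as a function of $X_2$ it is largest at $X_2=Y_2$. It is convex in $X_2$ by (F4), so it does not depend on $X_2$. It is therefore a multiple of $e^{-X_1}$. The same argument in $Y$, together with $h(0,0)=1$, proves (8). ∎

## III. Pinning of a Single Hump

In this section the origin is a lattice site and the axes are those of the lattice. Following the Lyapunov–Schmidt method [20], we hold one hump at a position $\zeta$ by a force $\lambda$:
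$$\mathcal LU-bU^3=\lambda\cdot Z(X-\zeta),\qquad \int U\,Z(X-\zeta)\,dX=0. \tag{9}$$
We allow $\zeta$ to be complex. By Lemma 1, $Q_\zeta=Q(\cdot-\zeta)$ is a holomorphic $H^2$-valued function for $|\mathrm{Im}\,\zeta|<s_*$. Put $m=-\int Z_1\partial_1Q\,dX>0$.

**Lemma 3.** *Let $s<s_*$. For small $\epsilon$ and $|\mathrm{Im}\,\zeta|\le s$, problem (9) has a unique solution $(U,\lambda)\in H^1\times\mathbb C^2$ with $U$ in a fixed small $L^4$ ball about $Q_\zeta$. It is holomorphic in $\zeta$. As $\epsilon\to0$, we have $\lambda\to0$ and $U-Q_\zeta\to0$ in $L^2\cap L^\infty$, uniformly in $\zeta$. For real $\zeta$, all $\zeta$-derivatives converge in the same way, and $|\partial_\zeta^kU|\le C_ke^{-0.95|X-\zeta|}$.*

*Proof.* The compact operators $3(1-\Delta)^{-1}Q_\zeta^2$ depend holomorphically on $\zeta$, and real shifts of $\zeta$ are unitary equivalences. As in Ref. [21], their nonzero eigenvalues and algebraic multiplicities are then independent of $\zeta$. By (F3), the kernel of $1-\Delta-3Q_\zeta^2$ is spanned by the $\partial_jQ_\zeta$. Also $\int Z_i(X-\zeta)\partial_jQ_\zeta=-m\delta_{ij}$, by analytic continuation. Pairing with $\partial_jQ_\zeta$ now shows that
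$$(1-\Delta-3Q_\zeta^2)\phi=\lambda\cdot Z(X-\zeta),\qquad \int\phi\,Z(X-\zeta)=0$$
forces $\lambda=0$, and then $\phi=0$.

Consider the Fredholm map of index zero
$$(\phi,\lambda)\mapsto\Big(\mathcal L\phi-3bQ_\zeta^2\phi-\lambda\cdot Z(X-\zeta),\ \int\phi\,Z(X-\zeta)\Big)$$
from $H^1\times\mathbb C^2$ to $H^{-1}\times\mathbb C^2$. Its inverse is uniformly bounded for small $\epsilon$. Otherwise there are unit vectors whose images tend to zero as $\epsilon\to0$. After translation by $\mathrm{Re}\,\zeta$, their weak limit vanishes by (F1) and the previous paragraph. Then $Q_\zeta^2\phi\to0$ in $L^2$, so $\phi\to0$ in $H^1$, a contradiction.

The function $\mathcal L^{-1}(bQ_\zeta^3)$ tends to $Q_\zeta$ in $L^2\cap L^4$. Indeed, it converges locally by (F1), and its tails are uniformly small by (7). Its residual in (9) therefore tends to zero, and the contraction principle gives the solution and its holomorphy. Subtracting two solutions gives uniqueness in a small $L^4$ ball. Convergence in $L^\infty$ follows from (F2).

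By (7), $\mathcal L^{-1}$ is bounded on $L^\infty$ with the weight $\exp(0.95\min\{|X-\mathrm{Re}\,\zeta|,n\})$, uniformly in $n$. Since $U$ is uniformly small far from $\mathrm{Re}\,\zeta$, the cubic term can be absorbed there. Letting $n\to\infty$ gives the decay of $U$. Cauchy's estimates in $\zeta$ give the claims on derivatives. ∎

**Proposition 1.** *There is $a=a(\epsilon)$ such that, for every $s<s_*$ and real $\xi$,*
$$\lambda_j(\epsilon\xi)=a\sin2\xi_j+O(e^{-2\sqrt2s/\epsilon}),\qquad j=1,2. \tag{10}$$
*The remainder bound also holds for each $\xi$-derivative. Moreover $a>0$ for small $\epsilon$, and $\epsilon\log a\to-2s_*$.*

### A. The Upper Bound

By uniqueness, $\lambda(\epsilon\xi)$ is $\pi$-periodic in each $\xi_j$ and is covariant under the symmetries of the square. It is holomorphic and bounded for $|\mathrm{Im}\,\xi|\le s/\epsilon$. Shifting the contour shows that its $n$-th Fourier coefficient is $O(e^{-2|n|s/\epsilon})$.

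Since $\lambda_1$ is odd in $\xi_1$, its only modes with $|n|<\sqrt2$ are $n=(\pm1,0)$. This proves (10), with $|a|\le Ce^{-2s/\epsilon}$.

### B. The Lower Bound

Take $\zeta=0$. Then $\lambda=0$, so $U$ is a real, even solution of (6). The function $\psi=\partial U/\partial\zeta_1$ is real and odd, and tends to $-\partial_1Q$. Differentiating (9) gives
$$\mathcal Q:=\int\psi\,(\mathcal L-3bU^2)\psi\,dX=(m+o(1))\frac{\partial\lambda_1}{\partial\zeta_1}(0). \tag{11}$$
We show that $\mathcal Q\ge ce^{-2s/\epsilon}$ for every $s>s_*$ and small $\epsilon$. Together with (10) and the upper bound, this proves Proposition 1.

The function $w=p_\epsilon U$ satisfies
$$\mathcal Hw=w^3/\alpha,\qquad \mathcal H=D^{-1}\big(-\Delta-\epsilon^{-2}[\mu+V(X/\epsilon)]\big). \tag{12}$$
Put $f=\hat w$ and $\rho=f*f$.

**Step 1: $f\ge0$.** The quotient $\int\tilde w\mathcal H\tilde w/\|\tilde w\|_{L^4}^2$ has a real minimizer [22]. By (2), replacing its Fourier transform by the modulus does not increase the quotient. Hence there is an even minimizer $\tilde w$ with nonnegative transform, which we scale to solve (12).

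Let $A=\tilde w/p_\epsilon$. Comparison with $U$ gives
$$\int A\mathcal LA=\int bA^4\le\int bU^4\to\int Q^4.$$
Thus $A$ is bounded in $H^1$, and the Sobolev inequality gives $\|A\|_{L^4}\ge c$. The Gagliardo–Nirenberg inequality on unit discs then yields $\sup_Y\int\tilde w^2e^{-|X-Y|^2}dX\ge c$. This supremum is attained at $Y=0$, because $\tilde w^2$ has a nonnegative transform.

Any weak limit $A_*$ of $A$ is therefore nonzero. It is even, has a nonnegative transform, solves $\Delta A_*-A_*+A_*^3=0$, and satisfies $\int A_*^4\le\int Q^4$. By (F3), $A_*=Q$. No $L^4$ mass is lost in the limit, so $A\to Q$ in $L^4$. Being even, $A$ solves (9) with $\zeta=\lambda=0$. Hence $A=U$ by Lemma 3, and $f\ge0$.

**Step 2: a lower bound for $f$.** By Lemma 3, $f\rightharpoonup\langle p\rangle\hat Q$ in $L^2$, and $\rho\to\hat Q*\hat Q$ locally uniformly. As $\hat Q$ is nonnegative and analytic, $\rho(q)\ge c$ for $|q|\le3$.

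Fix $K$ and put $k=\epsilon K$. Equation (12) couples the values $f(K+2n/\epsilon)$ through $B/(D\epsilon^2)$, where
$$B_{nn'}=(|k+2n|^2-\mu)\delta_{nn'}-\hat V_{n-n'}.$$
This matrix is positive definite and its off-diagonal entries are nonpositive. So $B^{-1}$ has nonnegative entries. The quadratic form of $B$ on the Fourier coefficients of $p$ equals $D\epsilon^2+|k|^2$. The Cauchy–Schwarz inequality then gives $(B^{-1})_{00}\ge\langle p\rangle^2/(D\epsilon^2+|k|^2)$. Consequently
$$f(K)\ge\frac{c\,(f*f*f)(K)}{1+|K|^2}\ge\frac{c'}{1+|K|^2}\int_{|K'-K|\le3}f(K')\,dK'. \tag{13}$$
In particular $f>0$ everywhere.

For $t\ge0$, let $\ell(t)=\sup\{-\log f(K):|K-te_1|\le1\}$. Then $\ell(0)\le C$. With $\Phi(t)=C\log(2+t)$, we have
$$\ell(t)\le\ell(t')+\Phi(t)\quad(|t-t'|\le1),\qquad \ell(t_1+t_2)\le\ell(t_1)+\ell(t_2)+\Phi(t_1+t_2). \tag{14}$$
The first inequality follows from (13). For the second, write $K=(t_1+t_2)e_1+\eta$ with $|\eta|\le1$. In the triple convolution, keep only those $K_1,K_2$ with $|K_i-t_ie_1-\eta/3|\le\frac13$. The third argument then lies in the unit disc.

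Let $s_*<s'<s$. By Lemma 1 and (13), we can fix an arbitrarily large $T$ such that $\ell(T)+2\Phi(T)\le s'T$ for all small $\epsilon$. For large $t$ we have $3\Phi(t)\le4\Phi(t/3)$. So by (14), $\ell+2\Phi$ is subadditive under the splitting of $nT$ into $\lfloor n/2\rfloor T$ and $\lceil n/2\rceil T$. Induction gives $\ell(nT)\le s'nT$.

Any $t\le1/\epsilon$ is reached from some $nT$ in at most $T+1$ steps of length at most one, at a total cost $O(\log\epsilon^{-1})$. Since $f$ is even, we conclude that for small $\epsilon$,
$$f(K)\ge e^{-s/\epsilon}\quad\text{if }|K-te_1|\le1\text{ for some }|t|\le1/\epsilon. \tag{15}$$

**Step 3: a sum of squares.** Let $\chi=p_\epsilon\psi$, and write $\hat\chi=-igf$ with $g$ real and odd. Put $\delta_qg(K)=g(K+q)-g(K)$ and $\bar g=2[f*(gf)]/\rho$. We claim that
$$\begin{aligned}\frac{\mathcal Q}{2\pi^2}={}&\sum_{n\ne0}\frac{\hat V_n}{D\epsilon^2}\int f(K)f(K+2n/\epsilon)\,(\delta_{2n/\epsilon}g)^2\,dK\\&+\frac1\alpha\iint\rho(q)f(K)f(K+q)\,\big(\delta_qg-\bar g(q)\big)^2\,dK\,dq.\end{aligned} \tag{16}$$

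To see this, write
$$\mathcal Q=\int\chi(\mathcal H-w^2/\alpha)\chi-\frac2\alpha\int w^2\chi^2.$$
In Fourier space, $\mathcal H-w^2/\alpha$ is a multiplication operator minus a nonnegative symmetric kernel, and it annihilates $f$. Use this to eliminate the multiplication operator, and then symmetrize. The first term of $\mathcal Q$, divided by $2\pi^2$, becomes the right side of (16) with $\bar g$ omitted. The second term, divided by $2\pi^2$, equals $-\alpha^{-1}\int\rho^2\bar g^2\,dq$.

Since $f$ is even and $g$ is odd,
$$\int f(K)f(K+q)\,dK=\rho(q),\qquad \int f(K)f(K+q)\,\delta_qg\,dK=\rho(q)\bar g(q).$$
Completing the square gives (16). This form resembles the phonon collision operator, in which only Umklapp processes destroy momentum [23].

**Step 4: a chain across the Brillouin zone.** We have $w\chi\rightharpoonup-Q\partial_1Q$, with uniform exponential decay. Hence $\bar g(q)\to q_1$ locally uniformly.

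Let $n_0=\lceil2/\epsilon\rceil$. Place $n_0+1$ equally spaced discs $B_j$ of radius $\frac18$ on the segment from $-e_1/\epsilon$ to $e_1/\epsilon$, and let $g_j$ be the mean of $g$ over $B_j$. For $K\in B_j$ and $K+q\in B_{j+1}$ we have $q_1\ge\frac12$ and $|q|\le2$. Thus $\bar g(q)\ge\frac14$ and $\rho(q)\ge c$.

By (15), the second term of (16) and the Cauchy–Schwarz inequality give
$$g_{j+1}-g_j\ge\tfrac14-Ce^{s/\epsilon}\sqrt{\mathcal Q}.$$
On the other hand, $B_{n_0}=B_0+2e_1/\epsilon$ and $\hat V_{(1,0)}>0$. So the first term of (16) gives
$$|g_{n_0}-g_0|\le Ce^{s/\epsilon}\sqrt{\mathcal Q}.$$
Summing over $j$ and comparing, we obtain $\sqrt{\mathcal Q}\ge ce^{-s/\epsilon}$. Proposition 1 is proved. ∎

## IV. Vortex Solitons With Four Humps

### A. The Reduced Equation

We return to the vortex coordinates. Let $U$ be the solution of (9) at $\zeta=P=(L,0)$. It is even in $X_2$, and its force points along $e$. From now on $\lambda(L)$ denotes this scalar force, $Z$ denotes $Z_1(X-P)$, and $\psi=\partial_LU$.

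Write $\check U(X)=U(-X_1,X_2)$, and similarly for other functions. With $W=Z-\check Z$, we seek $v\in\mathcal E$ and $\Lambda\in\mathbb R$ such that
$$\mathcal Lv-b\,[v^2+(v^\top)^2]\,v=\Lambda W,\qquad \int vW\,dX=0. \tag{17}$$
When $\Lambda=0$, the function $A=v+iv^\top$ solves (6). Put $\theta=e^{-1.3L}$.

**Proposition 2.** *For small $r_0$ and $\epsilon$, and for $L\ge L_0$ with $L_0$ large, problem (17) has a unique solution in the ball (4). This solution lies in the ball of half that radius, and each of its $L$-derivatives is uniformly bounded. Moreover,*
$$\Lambda=\lambda-F+O\big(\theta(|\lambda|+|\partial_L\lambda|)+\theta^2\big), \tag{18}$$
*where $F\ge c\Gamma$ and $|\partial_L^kF|\le C_k\Gamma$ for all $k\ge0$.*

*Proof.* Let $v_0=U-\check U$. The linearization of (17) at $v_0$ contains the operator
$$\mathcal L\phi-b\big[(3v_0^2+(v_0^\top)^2)\phi+2v_0v_0^\top\phi^\top\big].$$
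The linearized problem is uniformly invertible on $\mathcal E\times\mathbb R$. To prove this, we argue by contradiction as in Lemma 3, with $\epsilon\to0$ and $L\to\infty$.

The product $v_0v_0^\top$ tends to zero uniformly. Near $P$, the weak limit solves the limit problem of Lemma 3 and is even in $X_2$. So it vanishes, as does the limit of $\Lambda$. Near $(0,L)$, the weak limit solves $(1-\Delta-Q^2)\phi=0$ and is odd in $X_1$. So it vanishes by (F3). All potential terms then tend to zero, which is the contradiction.

The residual of $(v_0,\lambda)$ in the first equation of (17) is
$$E=b\,[\,3U^2\check U-3U\check U^2-(v_0^\top)^2v_0\,].$$
Different humps are at least $\sqrt2L$ apart, and $0.95\sqrt2>1.3$. By Lemma 3, a product of factors from two different humps therefore has $L^2$ norm $O(\theta)$. Hence $\|E\|_{L^2}+|\int v_0W|\le C\theta$.

The contraction principle gives $v=v_0+\phi$ with $\|\phi\|_{H^1}+|\Lambda-\lambda|\le C\theta$. Uniqueness follows as before. Problem (17) depends on $L$ only through $W$, so implicit differentiation bounds all $L$-derivatives.

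Next we test the equation for $\phi$ against $\psi$, using
$$(\mathcal L-3bU^2)\psi=(\partial_L\lambda)Z+\lambda\,\partial_LZ.$$
The other terms linear in $\phi$ contain factors from two different humps, so they are $O(\theta^2)$. The nonlinear terms are $O(\theta^2)$ as well. In $\int E\psi$, the last two terms of $E$ each contain two such products, so they too are $O(\theta^2)$. This gives (18), with
$$F=-\frac{3\int bU^2\psi\,\check U\,dX}{\int Z\psi\,dX}.$$
Note that adjacent humps do not contribute to $F$, although they are closer than opposite ones. The reason is that their phases differ by $\pi/2$.

Finally, $\check U=\mathcal L^{-1}(b\check U^3+\lambda\check Z)$. The numerator of $F$ is thus a double integral of $G$ against two sources centered at $\pm P$. These sources and their $L$-derivatives decay like $e^{-2.85|X\mp P|}$. Lemma 2 gives $|\partial_L^kF|\le C_k\Gamma$. By (8) and dominated convergence, as $\epsilon\to0$ and $L\to\infty$,
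$$\frac F\Gamma\to\frac1m\int\partial_1(Q^3)e^{-X_1}dX\int Q^3e^{Y_1}dY=\frac1m\Big(\int Q^3e^{X_1}dX\Big)^2>0.\qquad∎$$

Four-humped solutions therefore correspond exactly to the zeros of $\Lambda$. For $v$ in the ball (4), the $L$-derivative of $\int vZ$ is close to $-m$. Hence the radius of a solution is unique and depends continuously on it. In the original variables, (17) depends smoothly on $\epsilon$ and $R$, so its solution is continuous in both.

### B. The Turning Points

By (7), $\Gamma\ge ce^{-2.1L}$. Hence $\theta^2\le Ce^{-L/2}F$.

We first prove (e). If $L_0\le L\le(1-\delta)s_*/\epsilon$, then (7) and Sec. III A show that $(|\lambda|+|\partial_L\lambda|)/F\to0$ as $\epsilon\to0$. So $\Lambda<0$ by (18). Since $L=\epsilon R$ and $\mu_e-\mu=D\epsilon^2$, this is (e).

Now fix a small $\epsilon_0$, put $\mu_0=\mu_e-D\epsilon_0^2$, and let $N$ be large. We consider
$$L=\epsilon(R_N+t),\qquad t\in J=[-\tfrac d4,\tfrac{3d}4],\qquad \epsilon_*\le\epsilon\le\epsilon_0,$$
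where $\epsilon_*^2R_N=s_*/2$. In this range $L\ge c/\epsilon$, and $L\to\infty$ uniformly as $N\to\infty$. Let $\hat a=ad/\pi$, and let $F_N$ be the value of $F$ at $t=0$. We estimate the three terms of (18) in $C^2(J)$.

First, Proposition 1 gives $\lambda=\hat a\,[\sin(2\pi t/d)+o(1)]$ as $\epsilon\to0$. Second, Proposition 2 and Harnack's inequality give $F=F_N[1+O(\epsilon)]$.

Third, the remainder $\mathcal R=\Lambda-\lambda+F$ satisfies $|\mathcal R|\le Ce^{-L/2}(\hat a+F_N)$ for $|L-\epsilon R_N|\le1$. Its $L$-derivatives up to order 20 are bounded, and $\hat a+F_N\ge ce^{-2.1L}$. Interpolation gives
$$\|\mathcal R\|_{C^2}\le C\|\mathcal R\|_{C^0}^{9/10}\le Ce^{-L/5}(\hat a+F_N).$$

Combining these estimates,
$$\frac{\Lambda}{\hat a+F_N}=(1-\kappa)\sin\frac{2\pi t}d-\kappa+\text{error},\qquad \kappa=\frac{F_N}{\hat a+F_N}. \tag{19}$$
The error is as small as we wish in $C^2(J)$ when $\epsilon_0$ is small and $N$ is large.

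It follows that $\Lambda<0$ at both ends of $J$, and that $\Lambda<0$ on all of $J$ if $\kappa\ge\frac23$. If $\kappa\le\frac23$, then $\Lambda<0$ wherever the sine is at most $-\frac12$. On the rest of $J$, the function $\Lambda$ is strictly increasing, then strictly concave, then strictly decreasing.

Let $M(\epsilon)=\max_J\Lambda$. Then $\Lambda$ has two zeros in $J$ if $M>0$, one if $M=0$, and none if $M<0$. The zeros $t_-\le t_+$ are continuous functions of $\epsilon$ on the set where $M\ge0$.

For $s_*/2\le\epsilon^2R_N\le2s_*$, Proposition 1 and (7) give, as $N\to\infty$,
$$\epsilon\log(F_N/\hat a)=2(s_*-\epsilon^2R_N)+o(1).$$
For $\epsilon^2R_N\ge2s_*$, they give
$$F_N/\hat a\le Ce^{-1.9L+3s_*/\epsilon}\le Ce^{-0.4L}.$$
Thus $\kappa\to0$ uniformly where $\epsilon^2R_N\ge(1+\delta)s_*$, and there $M>0$. Likewise $\kappa\to1$ uniformly where $\epsilon^2R_N\le(1-\delta)s_*$, and there $M<0$.

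Define
$$\epsilon_N=\inf\{\epsilon\ge\epsilon_*:M\ge0\text{ on }[\epsilon,\epsilon_0]\},\qquad \mu_N=\mu_e-D\epsilon_N^2.$$
Then $M(\epsilon_N)=0$ and $\epsilon_N^2R_N\to s_*$, which proves (b). The zeros $t_\pm(\epsilon)$ for $\epsilon_N\le\epsilon\le\epsilon_0$ define the branches $u_N^\pm$. They merge at $\epsilon_N$.

By mirror symmetry, $\lambda$ vanishes exactly at $t=0$ and $t=d/2$, and these zeros are simple. Where $\kappa\to0$ we have $(\Lambda-\lambda)/\hat a\to0$. So $t_-\to0$ and $t_+\to d/2$, which proves (d).

To prove (a), let $\Sigma$ be the set of solutions given by the zeros of $\Lambda$ in $J\times[\epsilon_*,\epsilon_0]$. This set is compact. It is also open among the symmetric solutions with $\mu\ge\mu_0$. Indeed, a nearby symmetric solution satisfies (4) after a small change of $L$, and the zeros avoid the ends of $J$ and the line $\epsilon=\epsilon_*$.

The components of $\Sigma$ are therefore components of the whole solution set. By the definition of $\epsilon_N$, we have $M<0$ at points arbitrarily close to $\epsilon_N$ from below. So the two branches form one entire component. Different $N$ give disjoint ranges of radii, and (a) follows.

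### C. The Topological Charge

For small $\epsilon$ and large $L$, the solution $v$ of (17) satisfies
$$\int b\,(v^\top)^2\phi^2\le(1-c)\int\phi\,\mathcal L\phi\qquad\text{for all }\phi\in\mathcal E. \tag{20}$$
To see this, normalize $\int\phi\mathcal L\phi=1$, and take weak limits around $(0,\pm L)$ as $\epsilon\to0$ and $L\to\infty$. The two limits are mirror images of one function $\phi_*$, which is odd in $X_1$. By (F1), $2\|\phi_*\|_{H^1}^2\le1$. The left side of (20) tends to $2\int Q^2\phi_*^2$. By (F3), the supremum of $\int Q^2\phi^2/\|\phi\|_{H^1}^2$ over odd functions is less than one. This proves (20).

Now suppose $\Lambda=0$. Let $\phi$ equal $v$ where $X_1v<0$, and zero elsewhere. Then $\phi\in\mathcal E$, and $\|\phi\|_{L^4}$ is small by Lemma 3 and the proof of Proposition 2. Testing (17) against $\phi$ and using (20) gives
$$c\int\phi\,\mathcal L\phi\le\int b\phi^4\le C\|\phi\|_{L^4}^2\int\phi\,\mathcal L\phi.$$
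Hence $\phi=0$. The strong maximum principle gives $v>0$ for $X_1>0$.

Thus $\mathrm{Re}\,A$ has the sign of $X_1$, and $\mathrm{Im}\,A$ has the sign of $X_2$. The straight-line homotopy from $A$ to $X_1+iX_2$ vanishes only at the origin. This proves (c) and completes the proof of the theorem. ∎

## V. Summary and Discussion

We have proved that a square lattice satisfying (2) supports infinitely many on-site and off-site charge-one vortex families that turn around before the band edge. The lattice holds each hump with a force of size $e^{-(2s_*+o(1))/\epsilon}$, while the opposite hump repels it with a force of size $e^{-(2+o(1))\epsilon R}$. A family turns where these balance, at $\epsilon^2R\approx s_*$. For on-site vortices this reads $\mu_e-\mu_N\sim s_*D/(\pi N)$.

This also explains why the envelope equation misses these families. At the turning point the humps are about $s_*/\epsilon$ envelope widths from the center, and both forces lie beyond all orders in $\epsilon$. There is no conflict with the ring family of Ref. [7], whose size in the envelope variable stays bounded.

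The results have several limits. We have not shown that each turning point is a nondegenerate fold. The two branches could in principle also touch in the window $\mu_e-\mu=(1+o(1))(\mu_e-\mu_N)$. The families are followed only for $\mu\ge\mu_0$ and large $N$, and we do not identify them with the many-humped families computed in Ref. [6]. The sign conditions in (2) enter only in Sec. III B, so part (e) holds without them. Defocusing and saturable nonlinearities lack the Fourier positivity used there, and the corresponding law remains open for them.

## References

[1] B. A. Malomed and P. G. Kevrekidis, Phys. Rev. E **64**, 026601 (2001); J. Yang and Z. H. Musslimani, Opt. Lett. **28**, 2094 (2003).

[2] D. N. Neshev et al., Phys. Rev. Lett. **92**, 123903 (2004); J. W. Fleischer et al., ibid. **92**, 123904 (2004).

[3] D. E. Pelinovsky, P. G. Kevrekidis, and D. J. Frantzeskakis, Physica D **212**, 20 (2005).

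[4] Z. Shi and J. Yang, Phys. Rev. E **75**, 056602 (2007).

[5] T. Dohnal, D. E. Pelinovsky, and G. Schneider, J. Nonlinear Sci. **19**, 95 (2009); T. Dohnal and H. Uecker, Physica D **238**, 860 (2009); B. Ilan and M. I. Weinstein, Multiscale Model. Simul. **8**, 1055 (2010).

[6] J. Wang and J. Yang, Phys. Rev. A **77**, 033834 (2008).

[7] T. Dohnal and D. E. Pelinovsky, Phys. Rev. E **85**, 026605 (2012).

[8] T. R. Akylas, G. Hwang, and J. Yang, Proc. R. Soc. A **468**, 116 (2012).

[9] T.-S. Yang and T. R. Akylas, J. Fluid Mech. **330**, 215 (1997).

[10] D. E. Pelinovsky, A. A. Sukhorukov, and Yu. S. Kivshar, Phys. Rev. E **70**, 036618 (2004); G. Hwang, T. R. Akylas, and J. Yang, Physica D **240**, 1055 (2011).

[11] S. D. Nixon, T. R. Akylas, and J. Yang, arXiv:1305.0532.

[12] M. Jenkinson and M. I. Weinstein, Nonlinearity **29**, 27 (2016).

[13] V. Coti Zelati and P. H. Rabinowitz, Comm. Pure Appl. Math. **45**, 1217 (1992).

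[14] V. V. Jikov, S. M. Kozlov, and O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals* (Springer, 1994); M. Sh. Birman and T. A. Suslina, St. Petersburg Math. J. **15**, 639 (2004).

[15] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 1983), Ch. 8; D. G. Aronson, Bull. Amer. Math. Soc. **73**, 890 (1967).

[16] M. K. Kwong, Arch. Rational Mech. Anal. **105**, 243 (1989); M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[17] L. A. Caffarelli and W. Littman, in *Studies in Partial Differential Equations*, MAA Stud. Math. **23** (1982).

[18] E. Lenzmann and J. Sok, arXiv:1805.06294; L. Bugiera, E. Lenzmann, and J. Sok, arXiv:1908.06774.

[19] J. B. Keller, Comm. Pure Appl. Math. **10**, 503 (1957); R. Osserman, Pacific J. Math. **7**, 1641 (1957).

[20] A. Floer and A. Weinstein, J. Funct. Anal. **69**, 397 (1986).

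[21] J. Aguilar and J. M. Combes, Commun. Math. Phys. **22**, 269 (1971).

[22] A. Pankov, Milan J. Math. **73**, 259 (2005).

[23] R. Peierls, Ann. Phys. (Leipzig) **395**, 1055 (1929).
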